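\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bw}{\overline{w}}
\newcommand{\bP}{\overline{P}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\diver}{div}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Finite-time blow-up for a fourth-order model\\[2mm]
of active phase separation}
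\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We consider Active Model B+, the extension of the Cahn--Hilliard
equation by two nonvariational currents with coefficients $\lambda$ and $\zeta$.
We prove that global regularity fails in two space dimensions whenever
$0<\lambda/\zeta<1/2$, however weak the activity. The result holds on the torus
for every polynomial potential, including the quartic double well, and it covers
the deterministic conserved KPZ+ equation. The smooth data that blow up are dense
in $W^{1,p}$ for every $p<2$. The proof has two parts. First, we obtain a radial
self-similar profile from a priori estimates and the Leray--Schauder degree.
Then, we construct periodic solutions of the full equation that concentrate
along this profile.

\vskip3mm
\noindent{\bf Key words:} Active Model B+, Cahn--Hilliard equation, conserved
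KPZ equation, finite-time blow-up, self-similar solution, topological degree.

\vskip3mm
\noindent{\bf AMS (MOS) Subject Classification:} 35B44, 35K30, 35K55, 35C06,
34B40, 35Q82.
\end{abstract}

\section{Introduction}
Self-propelled particles can separate into a dense and a dilute phase even when
they only repel each other. Since every particle consumes energy, this process
need not decrease a free energy, and it shows effects that passive mixtures do
not have, such as the reversal of Ostwald ripening. The standard continuum
description is Active Model B+ \cite{Nardini,Tjhung}, which extends the earlier
Active Model B \cite{Wittkowski}; see \cite{CatesNardini} for a review. It is
obtained by adding to the Cahn--Hilliard equation the lowest-order currents that
break time-reversal symmetry. For the passive equation with the quartic
potential, smooth solutions exist for all times in dimensions up to three
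\cite{ElliottZheng}. In this work we ask whether the active model has the same
property, and we show that it does not.

\step{The PDE system.} On the torus $\TT^2=\RR^2/\mathbb{Z}^2$, the model
without noise is
\begin{subequations}\label{eq:problem}
\begin{align}
&\partial_t\phi=\Delta\mu-\zeta\diver(\Delta\phi\,\nabla\phi),\\
&\mu=-\Delta\phi+f(\phi)+\lambda|\nabla\phi|^2,
\end{align}
\end{subequations}
with the initial condition $\phi(0)=\phi_0$. Here $\phi$ is a rescaled particle
density, $\lambda$ and $\zeta$ measure the activity, and $f$ is the derivative
of the potential, typically a multiple of $\phi^3-\phi$. Active Model B is the
case $\zeta=0$. For $f=0$, system \eqref{eq:problem} is the deterministic part
of the conserved KPZ+ equation of surface growth \cite{Caballero}.

The rigorous results known to us concern special values of the parameters. For
$\zeta=0$, local strong solutions in $\RR^3$, and global ones for small data,
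are constructed in \cite{LiuWuZhao}. If also $f=0$, one obtains the surface
growth model, for which there are blow-up criteria and a well-posedness theory
in critical spaces \cite{BR09,BR12}, as well as global weak solutions
\cite{Winkler}. The closest earlier work is that of Escudero, Gazzola and Peral
\cite{EGP} (see also \cite{Escudero}). They prove blow-up for
$\partial_tu+\Delta^2u=\det D^2u$ in planar domains, which corresponds to $f=0$
and $\zeta=2\lambda$. That equation is an $L^2$ gradient flow, and their argument
relies on this structure, which is not available if $\zeta\ne2\lambda$ or if the
quartic potential is present.

On the physical side, one-loop renormalization group computations for the planar
conserved KPZ+ equation predict a strong-coupling regime
\cite{Caballero,JanaBasu}. In our notation it is the range $0<\lambda/\zeta<2$,
and noisy simulations in this range show runaway growth \cite{JanaBasu}. We prove
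that singularities form for all $0<\lambda/\zeta<1/2$. This interval contains
the parameters $(\zeta,\lambda)=(-4,-1)$ with which reverse Ostwald ripening is
demonstrated in \cite{Tjhung}. We are not aware of an earlier proof of blow-up
for \eqref{eq:problem} with the quartic potential.

\step{Derivation of the profile equation.} Let $Q(\cdot,\cdot)$ be the symmetric
bilinear map associated with $Q(u)=(\lambda+\zeta/2)|u|^2I-\zeta\,u\otimes u$.
Then \eqref{eq:problem} is equivalent to
\begin{equation}\label{eq:div}
\partial_t\phi+\Delta^2\phi=\diver\diver\big(Q(\nabla\phi)+f(\phi)I\big).
\end{equation}
If $f=0$, this equation is invariant under $(x,t)\mapsto(\rho x,\rho^4t)$ and
under the addition of constants. We therefore look for solutions of the form
\begin{equation}\label{eq:ansatz}
\phi_*(x,t)=\frac L4\log(-t)+\Phi(y),\qquad y=\frac{x}{(-t)^{1/4}},\quad t<0,
\end{equation}
with $L\in\RR$. This leads to
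\begin{equation}\label{eq:profile}
\diver J=\tfrac14(L-y\cdot\nabla\Phi),\qquad
J=\nabla\Delta\Phi-\lambda\nabla|\nabla\Phi|^2+\zeta\Delta\Phi\nabla\Phi .
\end{equation}
For radial $\Phi$ we set
\begin{equation}\label{eq:variables}
b=\zeta-2\lambda,\qquad q=\frac{2\lambda}{b},\qquad e^s=\frac{|y|^2}{\sqrt{32}},
\qquad y\cdot\nabla\Phi=\frac4b\,w(s),\qquad L=\frac4b\,\ell .
\end{equation}
Then $\Delta\Phi=8w'/(b|y|^2)$ and $J=16P(s)\,y/(b|y|^4)$, and
\eqref{eq:profile} becomes, for $y\neq0$,
\begin{subequations}\label{eq:ode}
\begin{align}
&w''-w'+(w^2)'+qw^2=P,\label{eq:ode1}\\
&P'-P=e^{2s}(\ell-w).\label{eq:ode2}
\end{align}
\end{subequations}
The condition $0<\lambda/\zeta<1/2$ means exactly that $q>0$.

To solve \eqref{eq:ode}, we place a point flux of strength $\sigma\geq0$ at the
origin and prove that all solutions, and $\sigma$ itself, are bounded. A degree
count then gives a nontrivial solution for $\sigma=0$. This scheme is familiar
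from superlinear elliptic problems \cite{dFLN}, and our bound on $\sigma$ is a
test function argument in the spirit of Kaplan \cite{Kaplan}. The main
difficulty is the upper bound on $\ell$. We obtain it by subtracting from $w$ its
asymptotic series, truncated at order $\lfloor q/4\rfloor$, and by estimating an
energy of the once-integrated remainder. To pass from the profile to
\eqref{eq:problem}, we control finitely many unstable modes by a topological
argument, as in \cite{BK,MZ,CRS}. No spectral information beyond compactness is
needed.

\step{Plan of the paper.} Section~\ref{sect:prelim} collects the linear tools.
The hypotheses and the results are in Section~\ref{sect:main}. We construct the
profile in Section~\ref{sect:profile} and the singular periodic solutions in
Section~\ref{sect:blowup}.

\section{Notation and preliminaries}\label{sect:prelim}
\textbf{Notation.} Functions on $\TT^2$ are identified with periodic functions on
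$\RR^2$. We write $\langle y\rangle=(1+|y|^2)^{1/2}$ and
$\norm{G}_\nu=\sup_y\langle y\rangle^{-\nu}|G(y)|$ for $\nu\in[0,1]$. The
positive and negative parts of a number $p$ are $p_\pm\ge0$. We denote by $C_0$
the space of continuous maps $\RR\to\RR^3$ vanishing at $\pm\infty$, and we set
$C_0^1=\{Z\in C_0:\dot Z\in C_0\}$.

\step{The biharmonic heat semigroup.} The kernel of $e^{-t\Delta^2}$ is a
rescaled Schwartz function. Hence
\begin{equation}\label{eq:smoothing}
\norm{\nabla^je^{-t\Delta^2}G}_\nu\le C_j\,t^{-j/4}\norm{G}_\nu
\qquad\text{for }0<t\le1,\ j\ge0 .
\end{equation}
We use the standard local theory that follows from \eqref{eq:smoothing} and a
contraction argument for \eqref{eq:div} in $C^1(\TT^2)$. If $f$ is smooth, every
$\phi_0\in C^\infty(\TT^2)$ has a unique maximal smooth solution. It conserves
its mean value, it depends continuously on $\phi_0$ in $C^1$, and it can be
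continued as long as $\norm{\nabla\phi}_{L^\infty}$ remains bounded.

\step{Asymptotically hyperbolic systems.} Let $M(\xi)$ be a continuous
$3\times3$ matrix whose limits $M_\pm$ at $\pm\infty$ have no eigenvalue on the
imaginary axis. Let $n_\pm$ count the eigenvalues of $M_\pm$ with positive real
part. We use three facts.
\begin{enumerate}[\rm(F1)]
\item\label{F1} The operator $Z\mapsto\dot Z-MZ$ is Fredholm from $C^1_0$ to
$C_0$, with index $n_--n_+$ (see \cite{Palmer,LPS}).
\item\label{F2} If $Z$ is bounded and $\dot Z-MZ=O(\xi^{-n})$ as
$\xi\to+\infty$, with $n>0$, then $Z=O(\xi^{-n})$. This follows from the
exponential dichotomy on a half-line (see \cite{Coppel}).
\item\label{F3} Let $M_+Z=(Z_2,Z_3,-Z_1)$, and let $Z^\perp$ be the component of
$Z$ orthogonal to $(1,-1,1)$. If $Z$ is bounded and $|\dot Z-M_+Z|\le\eta$ on
$[\xi_1,\infty)$, then $|Z^\perp|\le2\eta$ there.
\end{enumerate}
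To prove \ref{F3}, note that $(1,-1,1)$ is an eigenvector of $M_+$ and that $M_+$
rotates the orthogonal plane by the angle $\pi/3$. Thus
$\frac{\mathrm d}{\mathrm d\xi}|Z^\perp|\ge\frac12|Z^\perp|-\eta$, and a value
above $2\eta$ would lead to exponential growth.

\medskip
The letter $C$ stands for positive constants that may differ between occurrences.
In the a priori estimates of Section~\ref{sect:profile} they depend only on $q$,
unless a subscript indicates otherwise.

\section{Hypotheses and main results}\label{sect:main}
\begin{enumerate}[\rm(H1)]
\item\label{H1} The activity coefficients satisfy $\zeta\neq0$ and
$0<\lambda/\zeta<1/2$.
\item\label{H2} The function $f$ belongs to $C^\infty(\RR)$, and
$|f'(r)|\le C(1+|r|)^{k-1}$ for some $k\ge1$.
\end{enumerate}

\begin{remark}
Every polynomial satisfies \ref{H2}. Both hypotheses are preserved when space
and time are rescaled. So there is no loss of generality in taking the period,
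the mobility and the coefficient of $-\Delta\phi$ equal to one.
\end{remark}

\begin{defn}\label{defn:profile}
A profile is a nonconstant radial function $\Phi\in C^\infty(\RR^2)$ that solves
\eqref{eq:profile} for some $L\in\RR$ and satisfies
\begin{equation}\label{eq:symbol}
|\Phi(y)-L\log\langle y\rangle|\le C,\qquad
|\nabla^j\Phi(y)|\le C\langle y\rangle^{-j}\quad\text{for }1\le j\le4 .
\end{equation}
\end{defn}

\begin{thm}[Existence of a profile]\label{thm:profile}
Under hypothesis \ref{H1}, a profile exists.
\end{thm}

\noindent Each profile describes a singularity of the full equation.

\begin{thm}[Finite-time blow-up]\label{thm:blowup}
Assume \ref{H1}--\ref{H2} and let $\Phi$ be a profile. Let
$\psi\in C^\infty(\TT^2)$, $p\in[1,2)$ and $\varepsilon>0$. For every
sufficiently small $T>0$ there is $\phi_0\in C^\infty(\TT^2)$ with
\[
\int_{\TT^2}\phi_0=\int_{\TT^2}\psi,\qquad
\norm{\phi_0-\psi}_{W^{1,p}}<\varepsilon,
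\]
such that the solution of \eqref{eq:problem} has maximal existence time $T$.
Moreover, as $t\uparrow T$,
\begin{gather}
(T-t)^{1/4}\norm{\nabla\phi(t)}_{L^\infty}\to\norm{\nabla\Phi}_{L^\infty}>0,
\label{eq:rate}\\
(T-t)^{1/4}\,\nabla\phi\big((T-t)^{1/4}y,t\big)\to\nabla\Phi(y)
\quad\text{locally uniformly in }y\in\RR^2.\label{eq:shape}
\end{gather}
\end{thm}

\noindent For strong activity, the data can be taken close to a homogeneous state
in any smooth norm.

\begin{cor}[Nearly homogeneous data]\label{cor:small}
Assume \ref{H2}, and fix $m\in\RR$ and the ratio $\lambda/\zeta\in(0,1/2)$. There
are constants $T,C_j>0$ with the following property. For every $|\zeta|\geq1$,
some smooth solution with mean value $m$ and
$\norm{\phi_0-m}_{C^j}\le C_j/|\zeta|$ for all $j\geq0$ blows up at time $T$.
\end{cor}

\begin{remark}
Functions independent of $x_3,\dots,x_d$ give blow-up on $\TT^d$ for every
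$d\geq3$. By \eqref{eq:shape}, the solution has no modulus of continuity that is
uniform up to time $T$. If $L\ne0$, then \eqref{eq:symbol} and \eqref{eq:shape}
also give $\norm{\phi(t)}_{L^\infty}\to\infty$. We do not prove that $L\neq0$,
and we make no claim about the stability of the blow-up or about ratios
$\lambda/\zeta$ outside \ref{H1}.
\end{remark}

\section{Existence of a profile}\label{sect:profile}
In this section we prove Theorem~\ref{thm:profile}. The number $q>0$ is fixed.

\subsection{The auxiliary problem}
Let $\sigma\ge0$. We call a solution $(w,P,\ell)$ of \eqref{eq:ode} on $\RR$
\emph{admissible with flux $\sigma$} if
\begin{equation}\label{eq:admissible}
\begin{aligned}
&|w|+|w'|=o(e^{3s/4}),\quad P+\sigma e^s=o(e^{3s/2})&&\text{as }s\to-\infty,\\
&w-\ell=o(1),\quad w'=o(e^{2s/3}),\quad P=o(e^{4s/3})&&\text{as }s\to+\infty .
\end{aligned}
\end{equation}
The number $\ell$ is one of the unknowns. We often write \eqref{eq:ode} as
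\begin{equation}\label{eq:V}
V:=w'-w+w^2,\qquad V'=P-qw^2,\qquad (e^{-s}P)'=e^s(\ell-w).
\end{equation}

\step{First-order formulation.} Choose smooth functions $a_1,a_2,a_3,\omega>0$
and $\chi$ such that
\[
(a_1,a_2,a_3,\omega,\chi)=
\begin{cases}
(e^{3s/4},e^{3s/4},e^{3s/2},1,0)&\text{for }s\le-1,\\
(1,e^{2s/3},e^{4s/3},e^{2s/3},1)&\text{for }s\ge1 .
\end{cases}
\]
We introduce the variable $\xi=\int_0^s\omega$, denote $\xi$-derivatives by a
dot, and define $Z$ by
\[
w=\ell\chi+a_1Z_1,\qquad w'=a_2Z_2,\qquad P=-\sigma(1-\chi)e^s+a_3Z_3 .
\]
Then \eqref{eq:admissible} means that $Z\in C_0$. For $s\le-1$ the system reads
\begin{gather*}
\dot Z_1=-\tfrac34Z_1+Z_2,\qquad
\dot Z_2=\tfrac14Z_2+e^{3s/4}(Z_3-2Z_1Z_2-qZ_1^2)-\sigma e^{s/4},\\
\dot Z_3=-\tfrac12Z_3+e^{s/2}\ell-e^{5s/4}Z_1 .
\end{gather*}
For $s\ge1$, with $w=\ell+Z_1$, it reads
\begin{equation}\label{eq:far}
\dot Z_1=Z_2,\qquad
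\dot Z_2=Z_3+\frac{(1-6w)Z_2}{3\omega}-\frac{qw^2}{\omega^2},\qquad
\dot Z_3=-Z_1-\frac{Z_3}{3\omega}.
\end{equation}
On the whole line it therefore has the form
\begin{equation}\label{eq:system}
\dot Z=M(\xi)Z+\ell\,m_1(\xi)+\sigma\,m_2(\xi)+B(\xi;Z,\ell).
\end{equation}
Here $m_1,m_2\in C_0$, and $B$ is homogeneous quadratic in $(Z,\ell)$ with
coefficients in $C_0$. The limit $M_-$ has eigenvalues $-3/4$, $1/4$, $-1/2$,
and $M_+$ is the matrix in \ref{F3}. Thus $n_-=1$ and $n_+=2$.

\step{Expansion at infinity.} Define
\begin{equation}\label{eq:recursion}
g_0=\ell,\qquad
g_{j+1}=(2j+1)\Big(2j(2j+1)g_j+(q-2j)\sum_{i=0}^jg_ig_{j-i}\Big).
\end{equation}
Let $w_N=\sum_{j=0}^Ng_je^{-2js}$, and let $P_N$ be the left-hand side of
\eqref{eq:ode1} evaluated at $w_N$. By \eqref{eq:recursion}, the pair
$(w_N,P_N)$ solves \eqref{eq:ode2} up to an error $O(e^{-2Ns})$ as
$s\to+\infty$. The corresponding vector $Z^N$ tends to zero and solves
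\eqref{eq:far} up to $O(e^{-(2N+2)s})=O(\xi^{-3N-3})$. For an admissible
solution, $Z-Z^N$ satisfies a linear system with this forcing and with a matrix
tending to $M_+$. By \ref{F2}, $Z-Z^N=O(e^{-(2N+2)s})$. Using this for larger
values of $N$, together with \eqref{eq:ode}, we find
\begin{equation}\label{eq:expansion}
\partial_s^i(w-w_N)=O(e^{-(2N+2)s})\quad\text{as }s\to+\infty,
\qquad 0\le i\le3,\quad N\ge0 .
\end{equation}

\step{Forbidden configurations.} We claim that an admissible solution satisfies
none of the following sets of inequalities at any point:
\begin{align}
&w<\min\{0,\ell\},&&w'>0,&&P<0;\label{eq:Ra}\\
&w>\max\{\ell,q+1\},&&w'<-qw,&&P>0;\label{eq:Rb}\\
&w<0\le\ell,&&2w'>w,&&P<(q+1)w^2.\label{eq:Rc}
\end{align}
We show that each set, once satisfied, remains so as $s$ decreases. By
\eqref{eq:V}, when $s$ decreases,
\begin{itemize}
\item under \eqref{eq:Ra}, both $w$ and $e^{-s}P$ decrease;
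\item under \eqref{eq:Rb}, both $w$ and $e^{-s}P$ increase;
\item under \eqref{eq:Rc}, $e^{-s}w^2$ increases and $e^{-s}P$ decreases.
\end{itemize}
So only the middle inequality could be the first to fail. At the point where it
becomes an equality, \eqref{eq:ode1} gives, respectively,
\begin{gather*}
w''=P-qw^2<0,\qquad (w'+qw)'=P+qw(w-q-1)>0,\\
(2w'-w)'=2\big(P-(q+1)w^2\big)+\tfrac12w<0 .
\end{gather*}
Each sign contradicts the validity of the middle inequality to the right of that
point. Hence the inequalities persist down to $-\infty$. In the first two cases
$w$ stays away from zero, and in the third $e^{-s}w^2$ does. This contradicts
\eqref{eq:admissible}.

\subsection{A priori estimates uniform in $\sigma$}
Let $(w,P,\ell)$ be any admissible solution, with any flux $\sigma\ge0$.

\step{First a priori estimate.} We prove that
\begin{equation}\label{eq:first}
\ell\le C .
\end{equation}
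We assume that $\ell$ exceeds a large constant depending only on $q$, and show in
five steps that the solution reaches the configuration \eqref{eq:Rc}.

\smallskip\noindent\emph{Step 1: a comparison function.} Set
\[
K=\lfloor q/4\rfloor,\qquad \delta=K+1-q/4\in(0,1],\qquad \alpha=q+\delta,
\qquad \bw=w_K,\qquad \bP=P_K .
\]
By \eqref{eq:recursion}, the coefficients $g_0,\dots,g_{K+1}$ are positive. In
particular, $\bw\ge\ell$ and $-2K\bw\le\bw'\le0$. Write
$\bw^2=\sum_{j=0}^{2K}d_je^{-2js}$. Since $4K\le q$,
\begin{equation}\label{eq:cj}
\bP=\sum_{j=0}^{2K}c_je^{-2js},\qquad
c_j=(q-2j)d_j+2j(2j+1)g_j\mathbf 1_{\{j\le K\}}\ge0 .
\end{equation}
We have $(2j+1)c_j=g_{j+1}$ for $j\le K$, so the residual is
\begin{equation}\label{eq:F}
F:=e^{2s}(\ell-\bw)-(\bP'-\bP)=\sum_{j=K}^{2K}(2j+1)c_je^{-2js}>0 .
\end{equation}
For $j\geq K$ we have $2j+2-q/2-\delta\ge\delta$. Therefore
\begin{equation}\label{eq:H}
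H:=-F'-(q/2+\delta-2)F\quad\text{satisfies}\quad H\ge0,\quad H'\le0 .
\end{equation}
The differences $r=w-\bw$, $R=P-\bP$ and $Y=w^2-\bw^2=2\bw r+r^2$ solve
\begin{equation}\label{eq:diff}
r''-r'+Y'+qY=R,\qquad R'-R=F-e^{2s}r .
\end{equation}
By \eqref{eq:expansion}, $r\sim g_{K+1}e^{-(2K+2)s}>0$ at $+\infty$, whereas
$r<0$ near $-\infty$. Let $s_1$ be the largest zero of $r$. We integrate the
first equation in \eqref{eq:diff} once. Let $\hat r$ solve $\hat r'+q\hat r=r$
with $\hat r(s_1)=0$, and set
\begin{equation}\label{eq:U}
U=r'-(q+1)r+Y+q(q+1)\hat r,\qquad p=R-\tfrac q2U,\qquad
\gamma=\tfrac q2+\tfrac{q^2}4 .
\end{equation}
Then $U'+qU=R$, and \eqref{eq:diff} gives
\begin{equation}\label{eq:Up}
U'=p-\tfrac q2U,\qquad p'=\big(1-\tfrac q2\big)p+\gamma U+F-e^{2s}r .
\end{equation}

\smallskip\noindent\emph{Step 2: the energy at $s_1$.} Let
$E=\frac12p^2-\frac\gamma2U^2-FU$. From \eqref{eq:Up} we obtain
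\begin{equation}\label{eq:energy}
\big(e^{(\alpha-2)s}E\big)'
=e^{(\alpha-2)s}\Big(\frac\delta2p^2+\Big(1-\frac\delta2\Big)\gamma U^2+HU\Big)
-e^{\alpha s}rp .
\end{equation}
At $+\infty$ the functions $r,r',r''$ are $O(e^{-(2K+2)s})$, the functions
$\hat r,U,p$ are $O(e^{-qs/2})$, and $F,H$ are $O(e^{-2Ks})$. Since
$2K+2=q/2+2\delta$, it follows that $e^{(\alpha-2)s}E\to0$. For the same reason
the integrals below, all taken over $(s_1,\infty)$, converge. As $r(s_1)=0$,
integration by parts produces no boundary terms.

On $(s_1,\infty)$ we have $r,\hat r>0$, so $U\ge r'+(2\ell-q-1)r$. By
\eqref{eq:H}, for large $\ell$,
\[
\int e^{(\alpha-2)s}HU\ds\ge(2\ell-q+1-\alpha)\int e^{(\alpha-2)s}Hr\ds\ge0 .
\]
For the last term of \eqref{eq:energy}, equations \eqref{eq:diff} and
\eqref{eq:U} give
\begin{align*}
rp={}&rr''-\big(1+\tfrac q2\big)rr'+\tfrac{q(q+1)}2r^2-\tfrac{q^2(q+1)}2r\hat r\\
&+\big(\bw r^2+\tfrac23r^3\big)'+\bw'r^2+q\bw r^2+\tfrac q2r^3 .
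\end{align*}
We discard the nonpositive terms containing $r\hat r$ and $\bw'$ and integrate by
parts. This yields
\[
\int e^{\alpha s}rp\ds\le\int e^{\alpha s}\Big(-(r')^2+(C-\delta\bw)r^2
+\Big(\frac q2-\frac{2\alpha}3\Big)r^3\Big)\ds<0
\]
for large $\ell$. Integrating \eqref{eq:energy}, we conclude that $E(s_1)<0$.
Now $U(s_1)=r'(s_1)\ge0$, and $U(s_1)=0$ would imply $E(s_1)\geq0$. Hence
\begin{equation}\label{eq:s1}
E(s_1)<0,\qquad U(s_1)=r'(s_1)>0 .
\end{equation}

\smallskip\noindent\emph{Step 3: continuation to a zero of $w$.} Let $(s_2,s_1)$,
with $s_2\ge-\infty$, be the maximal interval on which $r<0<w$. It is nonempty by
\eqref{eq:s1}. For $E_+=\frac12p_+^2-\frac\gamma2U^2-FU$, system \eqref{eq:Up}
gives
\[
\big(e^{(q-2)s}E_+\big)'=e^{(q-2)s}
\big(\gamma U^2+(H+\delta F)U+(\gamma U+F)p_--e^{2s}rp_+\big).
\]
The right-hand side is nonnegative wherever $U\ge0\ge r$, and $E_+(s_1)<0$. So
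$E_+$ remains negative as $s$ decreases, as long as $U\geq0$. Since $E_+\ge0$ at
any zero of $U$, we obtain
\begin{equation}\label{eq:Upos}
U>0,\qquad E_+<0\qquad\text{on }[s_2,s_1]\cap\RR .
\end{equation}
Next, consider $D=r'-(q+2)r+Y-U=-r-q(q+1)\hat r$. It satisfies $D(s_1)=0$ and
$D'+qD=-r'-q(q+2)r$. Eliminating $r'$, we get
\[
D'+(q+1)D=-U+r\big(w+\bw-(q+1)(q+2)\big)\le0\qquad\text{on }(s_2,s_1)
\]
for large $\ell$. Thus $D\ge0$ there. On $[s_2,s_1]\cap\RR$ we have
$0\le w\le\bw$, and it follows that
\begin{gather}
r'\ge U+|r|(w+\bw-q-2)>0,\label{eq:rprime}\\
V=\bw'+r'-w+\bw^2+Y\ge U+\bw^2-C\bw\ge(1-C/\ell)(U+\bw^2)\ge\ell^2/2 .
\label{eq:Vlow}
\end{gather}
Since $V\to0$ at $-\infty$, \eqref{eq:Vlow} shows that $s_2$ is finite. By
\eqref{eq:rprime}, $r(s_2)<0$. Therefore $w(s_2)=0$.

\smallskip\noindent\emph{Step 4: the flux at $s_2$.} In this step all functions
are evaluated at $s_2$. Let $x=R-(q+1)U=p-(q/2+1)U$. We claim that
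\begin{equation}\label{eq:x}
\big(\tfrac q2+2\big)x+\tfrac q4U\le F .
\end{equation}
If $p\le0$, the left-hand side is negative. If $p>0$, then \eqref{eq:Upos} gives
\[
FU>\tfrac12p^2-\tfrac\gamma2U^2
=\tfrac12x^2+\big(\tfrac q2+1\big)xU+\big(\tfrac q4+\tfrac12\big)U^2
\ge\big(\tfrac q2+2\big)xU+\tfrac q4U^2,
\]
and we divide by $U$. This proves \eqref{eq:x}.

Set $\vartheta=2(q-2K)/(q+4)$. Since $q<4K+4$, we have $0<\vartheta<1$. From
\eqref{eq:cj} and \eqref{eq:F},
\[
\bP+\frac{2F}{q+4}
\le\sum_{j=0}^{2K}\big(q-2j+\vartheta(2j+1)\big)d_je^{-2js_2}+C\bw
\le(q+\vartheta)\bw^2+C\bw .
\]
Together with \eqref{eq:x}, this gives
\[
P=\bP+(q+1)U+x\le\Big(q+1-\frac q{2q+8}\Big)U+\Big(q+\vartheta+\frac C\ell\Big)\bw^2 .
\]
In view of \eqref{eq:Vlow}, there is $\kappa\in(0,1)$, depending only on $q$,
such that for large $\ell$
\begin{equation}\label{eq:s2}
P(s_2)<(q+1)\kappa^2V_2,\qquad\text{where }V_2:=V(s_2)=w'(s_2)\ge\ell^2/2 .
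\end{equation}

\smallskip\noindent\emph{Step 5: conclusion.} Let $h=(1-\kappa^2)/(4q+4)$. Let
$(s_3,s_2)$ be the maximal subinterval of $(s_2-h,s_2)$ on which
$-\kappa\sqrt{V_2}<w<0$. There $e^{-s}P$ is increasing, so
$P<(q+1)\kappa^2V_2$ on $[s_3,s_2]$. Hence $V'\le(q+1)V_2$ and
$V\ge V_2-\frac14(1-\kappa^2)V_2$. For large $\ell$ this implies
\[
w'=V+w-w^2\ge\tfrac34(1-\kappa^2)V_2-\sqrt{V_2}\ge\tfrac12(1-\kappa^2)V_2
\qquad\text{on }[s_3,s_2].
\]
Consequently $s_2-s_3\le C/\sqrt{V_2}<h$, and so $w(s_3)=-\kappa\sqrt{V_2}$. At
$s_3$ we have $w<0$, $w'>0$ and $P<(q+1)w^2$. This is the forbidden configuration
\eqref{eq:Rc}, and \eqref{eq:first} is proved.

\step{Second a priori estimate.} Let $\chi_0\geq 0$ be smooth and nonincreasing,
equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $S\in\RR$ set
\[
\eta_S(s)=e^{\beta_0(s-S)}\chi_0(s-S)^4,\qquad\beta_0=\tfrac12\min\{q,1\}.
\]
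Then $q\eta_S-\eta_S'\ge\frac q2\eta_S$, and the integral of
$(\eta_S''+\eta_S')^2/\eta_S$ over $\{\eta_S>0\}$ is a finite constant
independent of $S$. Testing \eqref{eq:ode1} with $\eta_S$ and using Young's
inequality, we find
\begin{equation}\label{eq:kaplan}
\int_\RR\eta_SP=\int_\RR(\eta_S''+\eta_S')w+\int_\RR(q\eta_S-\eta_S')w^2
\ge\frac q4\int_\RR\eta_Sw^2-C .
\end{equation}
On the other hand, \eqref{eq:V} and \eqref{eq:admissible} give
\begin{equation}\label{eq:P}
P(s)=-\sigma e^s+\ell e^{2s}-e^s\int_{-\infty}^se^tw(t)\dt .
\end{equation}
We insert \eqref{eq:P} into \eqref{eq:kaplan}. Since $\chi_0$ is nonincreasing,
$e^t\int_t^\infty e^s\eta_S(s)\ds\le C_S\,\eta_S(t)$, so the term that is linear
in $w$ can be absorbed. We arrive at
\begin{equation}\label{eq:second}
\frac q8\int_\RR\eta_Sw^2+\sigma\int_\RR e^s\eta_S
\le\ell\int_\RR e^{2s}\eta_S+C_S .
\end{equation}
Taking $S=0$ and using \eqref{eq:first}, we obtain constants $\ell_*,\sigma_*$,
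depending only on $q$, such that
\begin{equation}\label{eq:parameters}
|\ell|\le\ell_*,\qquad\sigma\le\sigma_* .
\end{equation}

\step{Consequences of the second estimate.} By \eqref{eq:second} and the
Cauchy--Schwarz inequality, $\int_{-\infty}^Se^t|w|\dt\le C_S$ for every $S$.
Hence \eqref{eq:P} gives $|P|\le C_Se^s$ on $(-\infty,S]$. Returning to
\eqref{eq:kaplan}, we see that $\int_Iw^2\le C_S$ on every unit interval
$I\subset(-\infty,S-1]$.

By \eqref{eq:V}, the oscillation of $V$ on $I$ is then bounded. So is the average
of $V=w'-w+w^2$ against a smooth bump supported in $I$, after an integration by
parts. Thus $|V|\le C_S$ on $I$. It follows that $w'=V+w-w^2$ is bounded in
$L^1(I)$, so $w$ is bounded on $I$, and then so is $w'$. As $S$ is arbitrary,
\begin{equation}\label{eq:local}
|w|+|w'|+e^{-s}|P|\le C_S\qquad\text{on }(-\infty,S],\ \text{for every }S\in\RR .
\end{equation}

\step{Third a priori estimate.} We bound $Z$ near $+\infty$. Let
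$\Lambda=1+\sqrt3\,(\ell_*+q+3)$. By \eqref{eq:far}, we can fix $S\ge1$,
depending only on $q$, such that $e^{2S/3}>q(\ell_*+\Lambda)$ and
\[
|\dot Z-M_+Z|\le\tfrac12\qquad\text{whenever }s\ge S\text{ and }|Z|\le\Lambda .
\]
Suppose that $|Z|=\Lambda$ somewhere in $[S,\infty)$, and consider the last such
point. There $|Z^\perp|\le1$ by \ref{F3}. Hence all components of $Z$ have
modulus at least $\ell_*+q+2$, and their signs are $(-,+,-)$ or $(+,-,+)$. The
first case gives \eqref{eq:Ra}. In the second case $w'\le-e^{2S/3}<-qw$, which
gives \eqref{eq:Rb}. Both are impossible, so
\begin{equation}\label{eq:third}
|Z|<\Lambda\qquad\text{for }s\ge S .
\end{equation}

\step{Fourth a priori estimate.} We bound $Z$ near $-\infty$. Let
$A(s)=\int_{-\infty}^sw^2$. By \eqref{eq:V} and \eqref{eq:local},
\begin{equation}\label{eq:VA}
|V+qA|\le Ce^s\qquad\text{for }s\le0 .
\end{equation}
In particular $A(0)\le C$. Since $A$ is nondecreasing, for $s\le-1$ we get
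\[
q|s|A(s)\le q\int_s^0A\le C-\int_s^0V\le C+\int_s^0w\le C|s|^{1/2}.
\]
The bound on $w'$ gives $|w(s)|^3\le CA(s)\le C|s|^{-1/2}$. So for every
$\epsilon\in(0,1)$ there is $s_0\le-1$, depending only on $\epsilon$ and $q$,
such that $|w|\le\epsilon$ on $(-\infty,s_0]$.

Let $W=\sup_{s\le s_0}e^{-3s/4}|w|$, which is finite by \eqref{eq:admissible}.
From \eqref{eq:VA},
\[
|w'-w|=|V-w^2|\le C(1+\epsilon W)e^{3s/4}\qquad\text{for }s\le s_0,
\]
with $C$ independent of $\epsilon$. Integrating $(e^{-s}w)'$ between $s$ and
$s_0$, we obtain $W\le e^{-3s_0/4}+4C(1+\epsilon W)$. We fix $\epsilon$ with
$4C\epsilon\le1/2$ and conclude that $|w|+|w'|\le Ce^{3s/4}$ for $s\le s_0$. Also
$|P+\sigma e^s|\le Ce^{2s}$ there, by \eqref{eq:P}. Combining this with
\eqref{eq:parameters}, \eqref{eq:local}, \eqref{eq:third} and equation
\eqref{eq:system}, we have proved that every admissible solution satisfies
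\begin{equation}\label{eq:all}
\norm{Z}_{C^1_0}+|\ell|+\sigma\le C .
\end{equation}

\subsection{The degree argument}
\textbf{The linear part.} By \ref{F1}, the operator
\[
\cL:C^1_0\times\RR\to C_0,\qquad\cL(Z,\ell)=\dot Z-MZ-\ell m_1,
\]
is Fredholm of index $1-2+1=0$. We show that it is injective. An element of its
kernel corresponds to a solution of
\[
w''-w'=P,\qquad(e^{-s}P)'=e^s(\ell-w)
\]
that satisfies \eqref{eq:admissible} with $\sigma=0$. If $Z$ vanishes near
$+\infty$, then $w\equiv\ell$ and $P\equiv0$, and the condition at $-\infty$
gives $\ell=0$.

Otherwise there are arbitrarily large $\xi_1$ with
$|Z(\xi_1)|=\max_{\xi\ge\xi_1}|Z|>0$. By \ref{F3},
$|Z^\perp(\xi_1)|=o(|Z(\xi_1)|)$. Changing the sign of the solution if
necessary, we find a point where $w<\ell$, $w'>0$ and $P<0$. As for
\eqref{eq:Ra}, these inequalities persist as $s$ decreases, and $e^{-s}P$
decreases. This contradicts $e^{-s}P\to0$ at $-\infty$. Hence $\cL$ is an
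isomorphism.

\step{A nontrivial solution.} Admissible solutions with flux $\sigma$ are the
fixed points of
\[
\mathcal K_\sigma(Z,\ell)=\cL^{-1}\big(\sigma m_2+B(\cdot\,;Z,\ell)\big)
\]
in $C^1_0\times\RR$. The coefficients of $B$ vanish at infinity, so this is a
compact homotopy by the Arzel\`a--Ascoli theorem. By \eqref{eq:all}, one open
ball contains all fixed points for all $\sigma\ge0$, and there are none for large
$\sigma$. The Leray--Schauder degree (see \cite{Deimling}) of $I-\mathcal K_0$ on
this ball is therefore $0$. Since $\mathcal K_0$ is quadratic, the degree on a
small ball around the origin is $1$. So $\mathcal K_0$ has a nonzero fixed point.
For this solution $w\not\equiv0$, because $w\equiv0$ would force $P\equiv0$ and
$\ell=0$.

\step{Return to the original variables.} Define a radial function $\Phi$ through
\eqref{eq:variables}. It is nonconstant and solves \eqref{eq:profile} for
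$y\ne0$. As $y\to0$, conditions \eqref{eq:admissible} with $\sigma=0$ give
\[
\nabla\Phi=O(|y|^{1/2}),\qquad\nabla^2\Phi=O(|y|^{-1/2}),\qquad J=O(1).
\]
All boundary terms on small circles therefore tend to zero, and
\[
\Delta^2\Phi=\diver\diver Q(\nabla\Phi)+\tfrac14(L-y\cdot\nabla\Phi)
\]
holds in the sense of distributions on $\RR^2$. As $\nabla\Phi$ is bounded,
elliptic regularity gives $\Phi\in W^{2,p}_{\rm loc}$ for all $p<\infty$. Each
repetition gains one derivative, so $\Phi$ is smooth. Finally, \eqref{eq:symbol}
follows from \eqref{eq:expansion} with $N=0$. This proves
Theorem~\ref{thm:profile}.

\section{Finite-time blow-up}\label{sect:blowup}
We now prove Theorem~\ref{thm:blowup} and Corollary~\ref{cor:small}. We shift
time so that the solution lives on $[-T,0)$, and we set $\nu=1/(4k)$.

\step{The approximate solution.} Let $\phi_*$ be given by \eqref{eq:ansatz}, and
write $\varrho=|x|+|t|^{1/4}$. By \eqref{eq:symbol},
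\begin{equation}\label{eq:star}
|\phi_*-L\log\varrho|\le C,\qquad|\nabla^j\phi_*|\le C\varrho^{-j}\quad(1\le j\le4).
\end{equation}
Take $\chi_1\in C_c^\infty(\{|x|<1\})$ equal to $1$ for $|x|\le1/2$. For
$0<R_0<1/2$, let $\phi^{\rm app}$ be the periodic extension of
$\chi_1(x/R_0)\phi_*$. For $|t|\le R_0^4$, the bounds \eqref{eq:star} give
\begin{equation}\label{eq:smallW}
\norm{\phi^{\rm app}(t)}_{W^{1,p}}\le CR_0^{2/p-1}|\log R_0|\le\varepsilon/4,
\end{equation}
once $R_0$ is fixed small enough. Constants may now depend on $R_0$ and $\psi$.
The residual
\[
\mathcal R=\partial_t\phi^{\rm app}+\Delta^2\phi^{\rm app}
-\diver\diver Q(\nabla\phi^{\rm app})
\]
vanishes for $|x|<R_0/2$. By \eqref{eq:star} and the equation for $\phi_*$, it is
bounded on $\TT^2\times[-1,0)$.

\step{The linearized map.} Let $X$ be the space of continuous gradient fields $u$
on $\RR^2$ with $u(y)=o(|y|^\nu)$ at infinity, with the norm $\norm{\cdot}_\nu$.
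Cutting off and mollifying the potential shows that $\nabla C_c^\infty(\RR^2)$ is
dense in $X$. For $\theta\in(0,1)$ and $z\in X$, let $u^z$ be the mild solution of
\begin{equation}\label{eq:linear}
\partial_tu+\Delta^2u=2\nabla\diver\diver Q(\nabla\phi_*,u)
\quad\text{on }[-1,-\theta^4],\qquad u(-1)=z .
\end{equation}
It exists in $C([-1,-\theta^4];X)$ by \eqref{eq:smoothing}, since the singularity
$t^{-3/4}$ is integrable. Define a bounded operator on $X$ by
\[
(\cT z)(y)=\theta\,u^z(\theta y,-\theta^4).
\]
In Duhamel's formula, the free evolution contributes to $\cT$ an operator of norm
at most $C_*\theta$, with $C_*$ independent of $\theta$. The integral term
contributes a compact operator. Indeed, $|\nabla\phi_*|\le
C_\theta\langle y\rangle^{-1}$, so $Q(\nabla\phi_*,u^z)$ is bounded in
$L^\infty$. Moreover, $\nabla^3e^{-t\Delta^2}$ maps $L^\infty$ to the space of
bounded $\frac12$-H\"older functions with norm $O(t^{-7/8})$, and bounded sets of
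that space are precompact for $\norm{\cdot}_\nu$.

We fix $\theta$ with $C_*\theta<\theta^{1-\nu}$. The part of the spectrum of
$\cT$ with modulus at least $\theta^{1-\nu}$ then consists of finitely many
eigenvalues of finite multiplicity. Choose $\beta\in(1-2\nu,1-\nu)$ such that
none of them has modulus $\theta^\beta$. Let $\Pi$ be the real spectral
projection associated with those of larger modulus. Then $X^u=\Pi X$ is finite
dimensional and
\begin{equation}\label{eq:dichotomy}
\norm{\cT^n(I-\Pi)}\le C\theta^{\beta n},\qquad
\norm{\cT^{-n}\Pi}\le C\theta^{-\beta n}\qquad(n\ge0),
\end{equation}
where the inverse is taken on $X^u$.

\step{Estimate over one scale.} Set $\rho_n=T^{1/4}\theta^n$ and
$t_n=-\rho_n^4$. Consider a solution $\phi=\phi^{\rm app}+v$ of \eqref{eq:div}
with the same mean value as $\psi$, and let
\[
z_n(y)=\rho_n\nabla v(\rho_ny,t_n).
\]
We claim that the following holds for small $T$, with $C$ independent of $n$ and
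$T$. If the solution exists at time $t_n$ and $\norm{z_n}_\nu\le2\rho_n^\beta$,
then it exists up to $t_{n+1}$, and
\begin{equation}\label{eq:step}
z_{n+1}=\cT z_n+e_n,\qquad\norm{e_n}_\nu\le C\rho_n^{\beta+\nu},\qquad
\sup_{[t_n,t_{n+1}]}\norm{\nabla v}_{L^\infty}\le C\rho_n^{-3\nu}.
\end{equation}

To prove this, write $\rho=\rho_n$, and let a tilde denote composition with
$(y,t)\mapsto(\rho y,\rho^4t)$. The field $u=\nabla\tilde v$ satisfies
$u(-1)=z_n$ and
\begin{gather*}
\partial_tu+\Delta^2u=\nabla\diver\diver\big(2Q(\nabla\phi_*,u)+G\big)
-\rho^4\nabla\widetilde{\mathcal R},\\
G=Q(u)+2Q(\nabla\tilde\phi^{\rm app}-\nabla\phi_*,u)+\rho^2f(\tilde\phi)I .
\end{gather*}
Let $C_1\geq1$ be such that $\norm{u^z(t)}_\nu\le C_1\norm z_\nu$. We work on the
maximal subinterval of $[-1,-\theta^4]$, starting at $-1$, on which the solution
exists and $\norm u_\nu\le(2C_1+1)\rho^\beta$. Since $u$ has period $1/\rho$,
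\begin{equation}\label{eq:sup}
\norm u_{L^\infty}\le C\rho^{\beta-\nu},\qquad\text{hence}\qquad
\norm{\nabla v}_{L^\infty}\le C\rho^{\beta-\nu-1}\le C\rho^{-3\nu}.
\end{equation}
We estimate the three terms of $G$, recalling that $2\nu\le\beta$ and
$\beta+\nu<1$.
\begin{itemize}
\item By \eqref{eq:sup}, $\norm{Q(u)}_\nu\le C\rho^{2\beta-\nu}\le
C\rho^{\beta+\nu}$.
\item The second term vanishes for $|y|\le R_0/(2\rho)$. Outside this disk,
$|\nabla\phi_*|\le C\rho$ and $\langle y\rangle^{-\nu}\le C\rho^\nu$. The
periodic function $|\nabla\tilde\phi^{\rm app}||u|$ is at most
$C\langle y\rangle^{\nu-1}\rho^\beta$ on the central cell, and so at most
$C\rho^\beta$ everywhere. The norm of the second term is thus at most
$C\rho^{\beta+\nu}$.
\item The mean value of $\phi$ is fixed, so \eqref{eq:star} and \eqref{eq:sup}
give $\norm{\phi}_{L^\infty}\le C\rho^{-3\nu}$. By \ref{H2},
$|f(r)|\le C(1+|r|)^k$. Hence $\rho^2|f(\tilde\phi)|\le C\rho^{2-3k\nu}\le C\rho$.
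\end{itemize}
Now \eqref{eq:smoothing} and the Gronwall lemma with a weakly singular kernel
give $\norm{u-u^{z_n}}_\nu\le C\rho^{\beta+\nu}$. For small $T$ this strictly
improves the assumed bound on $u$. By the continuation criterion, the interval is
all of $[-1,-\theta^4]$, and \eqref{eq:step} follows.

\step{Choice of the initial datum.} By density, there is a linear map
$a\mapsto\Psi_a$ from $X^u$ to $C_c^\infty(\RR^2)$ with $\Pi\nabla\Psi_a=a$. For
$a$ in the ball $\mathcal B=\{a\in X^u:\norm a_\nu\le\rho_0^{\beta+\nu/2}\}$, we
take at time $t_0=-T$ the datum
\begin{equation}\label{eq:datum}
\phi_0(x)=\psi(x)+\phi^{\rm app}(x,t_0)
+\sum_{j\in\mathbb Z^2}\Psi_a\Big(\frac{x-j}{\rho_0}\Big)-c_a ,
\end{equation}
where the constant $c_a$ gives $\phi_0$ the mean value of $\psi$. The sum tends
to zero in $W^{1,p}$ as $T\to0$, uniformly in $a$. By \eqref{eq:smallW},
$\norm{\phi_0-\psi}_{W^{1,p}}<\varepsilon$ for small $T$. Moreover,
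\begin{equation}\label{eq:z0}
\norm{z_0-\nabla\Psi_a}_\nu\le C\rho_0+C\rho_0^\nu\norm a_\nu\le
C\rho_0^{\beta+\nu},\qquad\norm{z_0}_\nu\le C\rho_0^{\beta+\nu/2}.
\end{equation}

Let $\chi_2:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,1]$ and to $0$
on $[2,\infty)$. Define recursively
\[
\tau_n=\prod_{j=0}^n\chi_2\big(\rho_j^{-\beta}\norm{z_j}_\nu\big),\qquad
\hat e_n=\tau_ne_n ,
\]
with $\tau_n=0$ and $\hat e_n=0$ from the first vanishing factor on. If
$\tau_n>0$, then $z_{n+1}$ and $e_n$ are defined by \eqref{eq:step}. In all cases
$\norm{\hat e_n}_\nu\le C\tau_n\rho_n^{\beta+\nu}$ and $\tau_{n+1}\le\tau_n$.
Continuous dependence on the data shows, by induction, that $\tau_n$ and
$\hat e_n$ are continuous functions of $a\in\mathcal B$.

By \eqref{eq:dichotomy} and \eqref{eq:z0}, the map
\[
\Gamma(a)=a-\Pi z_0-\sum_{n\ge0}\cT^{-n-1}\Pi\hat e_n
\]
is continuous and satisfies $\norm{\Gamma(a)}_\nu\le C\rho_0^{\beta+\nu}$. For
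small $T$ it maps $\mathcal B$ into itself. We let $a$ be a fixed point, which
exists by Brouwer's theorem.

\step{Conclusion.} Define $\hat z_0=z_0$ and $\hat z_{n+1}=\cT\hat z_n+\hat e_n$.
The identity $\Gamma(a)=a$ gives
\[
\hat z_n=\cT^n(I-\Pi)z_0+\sum_{j<n}\cT^{n-1-j}(I-\Pi)\hat e_j
-\sum_{j\ge n}\cT^{n-1-j}\Pi\hat e_j .
\]
By \eqref{eq:dichotomy} and \eqref{eq:z0}, for small $T$ and all $n$,
\[
\norm{\hat z_n}_\nu\le C\rho_0^{\nu/2}\rho_n^\beta\le\rho_n^\beta .
\]
By induction, $z_n=\hat z_n$ and $\tau_n=1$ for every $n$. The solution therefore
exists on $[-T,0)$, and \eqref{eq:step} gives
\[
|t|^{1/4}\norm{\nabla v(t)}_{L^\infty}\le C|t|^{(1-3\nu)/4}\to0
\qquad\text{as }t\uparrow0 .
\]
On the disk $|x|\le R_0/2$ we have
$\nabla\phi^{\rm app}=|t|^{-1/4}\nabla\Phi(x/|t|^{1/4})$, and on the rest of the
torus $\nabla\phi^{\rm app}$ is bounded. This proves \eqref{eq:rate} and
\eqref{eq:shape}. In particular, the solution cannot be continued, and
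Theorem~\ref{thm:blowup} follows.

\step{Nearly homogeneous data.} To prove Corollary~\ref{cor:small}, write
$\phi=m+\zeta^{-1}\check\phi$. Then $\check\phi$ solves \eqref{eq:problem} with
$(\lambda/\zeta,1)$ in place of $(\lambda,\zeta)$ and with the nonlinearity
\[
f_\zeta(r)=\zeta\big(f(m+r/\zeta)-f(m)\big).
\]
By \ref{H2}, $|f_\zeta(r)|\le C(1+|r|)^k$ uniformly for $|\zeta|\ge1$. The
constants in this section depend on the nonlinearity only through such a bound.
We can therefore apply the construction with $\psi=0$ and with the same $T$ for
all $|\zeta|\geq1$. The resulting data \eqref{eq:datum} lie in a bounded subset
of a fixed finite-dimensional space of smooth functions. Dividing by $\zeta$
gives the stated bounds.

\end{document}
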